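\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}^1}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{A Sharp Liouville Theorem for Axi-symmetric Navier-Stokes Equations on $\R^2\times\T$, with Extensions to $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that smooth ancient solutions of the axi-symmetric Navier-Stokes equations on $\R^2\times\T$ with sublinear growth are constant in space. The growth condition is optimal, and nothing further is assumed about $rv^\theta$ or the pressure. Thus the conjecture of \cite{KNSS} holds for periodic solutions without any extra hypothesis. Symmetry is needed only for the vertical average of the velocity, so helical flows are included. On $\R^3$, where the conjecture remains open, we show that periodicity can be replaced by conditions on the radial flux.
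\end{abstract}

\section{Introduction}

Rescaling a solution of a parabolic equation around a possible singularity leads to a solution defined for all negative times, called an ancient solution. A Liouville theorem for such solutions restricts the ways in which a singularity can form. We study this question for the Navier-Stokes equations
\begin{equation}\label{NS}
\p_t\bv+(\bv\cdot\nabla)\bv+\nabla p=\Delta\bv,\qquad \dv\bv=0
\end{equation}
on $(-\infty,0]\times\R^3$. Write $x=(x_h,z)$, $r=|x_h|$ and $\bv=v^r\e_r+v^\theta\e_\theta+v^z\e_z$. The field $\bv$ is \textit{axi-symmetric} if these three components are independent of $\theta$. Koch, Nadirashvili, Seregin and \v{S}ver\'ak \cite{KNSS} conjectured that bounded mild ancient axi-symmetric solutions are constant. Lei, Ren and Zhang \cite{LRZ} proved this under two additional assumptions: $\bv$ is periodic in $z$, and $\Gamma=rv^\theta$ is bounded.

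For a function $f$ with period $Z_0$ in $z$, let $\bar f$ be its average over a period and $\tilde f=f-\bar f$. If $\bv$ is axi-symmetric, so is $\bar\bv$. Put $d=r+\sqrt{|t|}$. Our main result is the following.

\begin{theorem}\label{main}
Let $(\bv,p)$ be a smooth ancient solution of \eqref{NS}. Suppose that $\bv$ has period $Z_0$ in $z$ and that $\bar\bv$ is axi-symmetric.
\begin{itemize}
\item[(i)] If $\sup_{\theta,z}|\bv|=o(d)$ as $d\to\infty$, then $\bv=c(t)\e_z$. In particular, if $\bv$ is bounded and mild, then $\bv\equiv c\e_z$ with $c$ a constant.
\item[(ii)] There is an absolute constant $\eps_0>0$ such that, if
\[
|\bv-\omega_0r\e_\theta|\le C_0+\eps_0Z_0^{-2}d
\]
for some constants $\omega_0,C_0$, then $\bv=\omega r\e_\theta+c(t)\e_z$ with $\omega$ a constant.
\end{itemize}
\end{theorem}

The rigid rotations $\bv=\omega r\e_\theta$, $p=\omega^2r^2/2$ show that $o(d)$ in (i) cannot be replaced by a linear bound, however small its slope. Part (ii) says that for small slopes they are the only obstruction. With slightly less growth, the symmetry assumption reduces to one scalar condition.

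\begin{theorem}\label{nosym}
Let $(\bv,p)$ be a smooth ancient solution of \eqref{NS} with $\bv$ periodic in $z$. If $\overline{v^r}\equiv0$ and $|\bv|\le C_0(1+d)^\alpha$ for some $0\le\alpha<1$, then $\bv=c(t)\e_z$.
\end{theorem}

Our third result does not assume periodicity.

\begin{theorem}\label{flux}
Let $\bv$ be a bounded mild ancient axi-symmetric solution on $\R^3$. Then $\bv\equiv c\e_z$ with $c$ a constant in each of the following cases.
\begin{itemize}
\item[(a)] There are $\kappa\in[0,1)$ and $R_0$ such that, for all $r\ge R_0$, $t\le0$ and $z_1<z_2$,
\begin{equation}\label{onesided}
\int_{z_1}^{z_2}v^r(t,r,z)\,dz\ \ge\ -\frac{1-\kappa}{2}-\frac{\kappa}{r}(z_2-z_1).
\end{equation}
\item[(b)] $\Gamma$ is bounded, and $\int_{z_1}^{z_2}v^r(t,r,z)\,dz$ is bounded uniformly in $t,r,z_1,z_2$.
\end{itemize}
\end{theorem}

Each of Theorems \ref{main}, \ref{nosym} and \ref{flux} contains the theorem of \cite{LRZ}. For Theorem \ref{flux}(b), this is because $v^r$ has zero mean over a period; for (a), see Corollary \ref{cor}. We do not settle the full conjecture on $\R^3$, even for bounded $\Gamma$. Nor do we know whether (ii) holds for every slope, whether the condition $\overline{v^r}=0$ can be dropped for bounded solutions, or whether (b) holds without the bound on $\Gamma$.

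Let us compare with other earlier work. The conjecture was proved in \cite{KNSS} when $v^\theta=0$ or $|\bv|\le C/r$, by Lei and Zhang \cite{LZ} when $\Gamma$ is bounded and the stream function is in $BMO$, and in \cite{LZZ,LRZ0} under conditions on the behavior of $\Gamma$ at infinity. Sublinear growth was treated for flows without swirl in \cite{LZZ,PL}. For bounded \textit{steady} flows on $\R^2\times\T$, Bang, Gui, Wang and Xie \cite{BGWX} proved constancy when, among other cases, $v^r$ or $v^\theta$ is independent of $\theta$. Han, Wang and Xie \cite{HWX} proved it for bounded steady helical flows. In these situations $\overline{v^r}=0$, so Theorem \ref{nosym} extends those results to ancient and unbounded solutions. Helical flows also satisfy the symmetry assumption of Theorem \ref{main}. One-sided conditions on $v^r$ appear as regularity criteria in \cite{Pan,Z}.

We recall what is needed about mild solutions. A bounded solution is \textit{mild} if, for all $s<t$,
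\[
\bv(t)=e^{(t-s)\Delta}\bv(s)-\int_s^te^{(t-s')\Delta}\mathbb{P}\dv(\bv\otimes\bv)(s')\,ds',
\]
where $\mathbb P$ is the Helmholtz projection. A mild solution of the form $c(t)\e_z$ is therefore constant. We use three facts from \cite[Sections 4, 5]{KNSS}.
\begin{itemize}
\item[(K1)] A bounded mild ancient solution is smooth, all its derivatives are bounded, and $p(t)\in BMO$.
\item[(K2)] A bounded ancient weak solution on $\R^2$ depends only on $t$.
\item[(K3)] A bounded ancient weak axi-symmetric solution on $\R^3$ with $v^\theta=0$ has the form $c(t)\e_z$.
\end{itemize}
For axi-symmetric solutions, with $\bb=v^r\e_r+v^z\e_z$, one has
\begin{equation}\label{Gamma}
\p_t\Gamma+\bb\cdot\nabla\Gamma+\frac2r\p_r\Gamma=\Delta\Gamma .
\end{equation}

The Nash-Moser argument of \cite{LRZ} gives a small H\"older exponent for \eqref{Gamma}, which cannot rule out the growth $|\Gamma|\le Cr$ allowed by a bounded velocity. Our proof of Theorems \ref{main} and \ref{nosym} does not use \eqref{Gamma}. Instead we measure the distance from $\bv$ to rigid motions in a weighted $L^2$ space. Since $\overline{v^r}=0$, the energy flux is quadratic in $\tilde\bv$ and can be absorbed by the dissipation. The use of this cancellation comes from \cite{LRZ} and, for the energy of steady flows, from \cite{BGWX}. The average $\bar\bv$ is controlled by a spectral gap in self-similar variables, a familiar device (see \cite{GW}). The Gaussian weight usually employed there varies too fast to absorb the flux of an unbounded velocity. We use an algebraic weight with almost the same gap.

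Section 2 establishes this gap, and Section 3 estimates the pressure. Theorems \ref{main} and \ref{nosym} are proved in Section 4. The two parts of Theorem \ref{flux} are proved in Sections 5 and 6.

\section{A Weighted Poincar\'e Inequality}

For $y\in\R^2$ and an integer $m\ge8$, set
\[
s=\frac{|y|^2}{4m},\qquad w_m=(1+s)^{-m},\qquad \mu_m=\frac{2s-(m-1)s^2}{(1+s)^2}\le1 .
\]
Direct computation gives $\nabla\ln w_m=-\frac{y}{2(1+s)}$, $\Delta\ln w_m=-(1+s)^{-2}$ and
\begin{equation}\label{mu}
\Delta w_m+\tfrac12\dv(yw_m)=\mu_mw_m .
\end{equation}
Let $J$ be the matrix with $Jx=(-x_2,x_1,0)=r\e_\theta$. Denote by $\mathcal X_1$ the class of fields $\R^2\to\R^3$ of the form $V(|y|)\e_\theta+W(y)\e_z$, and by $\mathcal X_2$ the subclass in which $W$ is radial.

\begin{lemma}\label{gap}
Let $j\in\{1,2\}$ and $0<\Lambda<j$. There is $m\ge8$ such that
\[
\int_{\R^2}\big(2|\nabla f|^2-\mu_m|f|^2\big)w_m\,dy\ge\Lambda\int_{\R^2}|f|^2w_m\,dy
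\]
for every $f\in\mathcal X_j$ with $f,\nabla f\in L^2(w_m)$ that is orthogonal in $L^2(w_m)$ to $\e_z$ and $Jy$.
\end{lemma}

\begin{proof}
Put $g=f\sqrt{w_m}\in H^1$. After an integration by parts, the left side equals $\int2|\nabla g|^2+U_m|g|^2$, where
\[
U_m=\tfrac12|\nabla\ln w_m|^2+\Delta\ln w_m-\mu_m=\frac{(\frac m2-2)s+(m-1)s^2-1}{(1+s)^2}.
\]
Thus $U_m\to|y|^2/8-1$ locally uniformly as $m\to\infty$, and
\begin{equation}\label{tight}
U_m+1\ge\frac{(m-4)s}{2(1+s)}\ge\frac1{20}\min\{|y|^2,m\}.
\end{equation}
Suppose that the lemma fails for every $m$, and normalize the corresponding functions by $\|g_m\|_{L^2}=1$. By \eqref{tight}, they are bounded in $H^1$, and $\int_{|y|>A}|g_m|^2\le60A^{-2}$ when $m\ge A^2$. A subsequence therefore converges weakly in $H^1$ and strongly in $L^2$ to some $g\in\mathcal X_j$ with
\begin{equation}\label{osc}
\|g\|_{L^2}=1,\qquad\int2|\nabla g|^2+\Big(\frac{|y|^2}8-1\Big)|g|^2\le\Lambda .
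\end{equation}
Since $\sqrt{w_m}$ decreases to $G=e^{-|y|^2/8}$, dominated convergence shows that $g$ is orthogonal in $L^2$ to $G\e_z$ and $GJy$.

The operator $-2\Delta+|y|^2/8-1$ has spectrum $\{0,1,2,\dots\}$. Its first two eigenspaces consist of $G$ times the constant fields and $G$ times the linear fields. A field in $\mathcal X_1$ is orthogonal to $G$ times any horizontal constant, so $g$ is orthogonal to the first eigenspace. For a field in $\mathcal X_2$, the projection onto the second eigenspace is a multiple of $GJy$. Hence, if $j=2$, $g$ is orthogonal to that eigenspace too. The integral in \eqref{osc} is thus at least $j$, a contradiction.
\end{proof}

\section{Estimates for the Pressure}

In this section and the next, $\T=\R/2\pi\mathbb Z$, and spatial integrals and the $L^2$ norm $\|\cdot\|$ are taken over $\R^2\times\T$. Let $\mathcal S_0'$ be the space of tempered distributions on $\R^2\times\T$ with zero average in $z$. Their frequencies satisfy $|\xi_3|\ge1$. Hence $\p_z$ and $\Delta$ are invertible on $\mathcal S_0'$, and $\nabla^i\Delta^{-1}$ has norm at most $1$ on $L^2\cap\mathcal S_0'$ for $i=0,1,2$.

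\begin{lemma}\label{press}
Let $\sigma=\sigma(x_h)>0$ be smooth, with $\sigma$ and $1/\sigma$ of polynomial growth and $|\nabla\sigma|+|\nabla^2\sigma|\le\sigma/10$. Suppose that $F,H$ have zero average in $z$, that $\sigma F,\sigma H\in L^2$, and that $q\in\mathcal S_0'$ solves $-\Delta q=\p_i\p_jF_{ij}+\dv H$. Then
\[
\|\sigma q\|\le C\big(\|\sigma F\|+\|\sigma H\|\big)
\]
with an absolute constant $C$.
\end{lemma}

\begin{proof}
In terms of $g=\sigma q$, the equation reads
\begin{align*}
-\Delta g+2\dv\Big(g\frac{\nabla\sigma}\sigma\Big)-g\frac{\Delta\sigma}\sigma
={}&\p_i\p_j(\sigma F_{ij})-\p_i(F_{ij}\p_j\sigma)-\p_j(F_{ij}\p_i\sigma)\\
&+F_{ij}\p_i\p_j\sigma+\dv(\sigma H)-H\cdot\nabla\sigma .
\end{align*}
Applying $(-\Delta)^{-1}$ gives $g+\mathcal Kg=g_0$, where $\mathcal K$ has norm at most $\frac12$ on $L^2\cap\mathcal S_0'$ and $\|g_0\|\le C(\|\sigma F\|+\|\sigma H\|)$. This equation has a solution $g$ with $\|g\|\le2\|g_0\|$. Then $g/\sigma\in\mathcal S_0'$ solves the same equation as $q$, so it equals $q$.
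\end{proof}

The next lemma explains why no assumption on $p$ is needed.

\begin{lemma}\label{temp}
Let $(\bv,p)$ be a smooth ancient solution with $\bv$ of period $2\pi$ in $z$ and of polynomial growth in $(t,x)$. Then $p=p_1+\beta(t)z$, where $p_1$ is periodic and $\tilde p_1(t)\in\mathcal S_0'$ for every $t$.
\end{lemma}

\begin{proof}
By \eqref{NS}, $\nabla p$ is periodic, which gives the decomposition. Let $P=(-\Delta)^{-1}\p_i\p_j\widetilde{v_iv_j}$, a continuous function of $t$ with values in $\mathcal S_0'$. For $\eta\in C_c^\infty(-\infty,0)$ put $Q=\int\eta\,\tilde p_1\,dt$. The third component of \eqref{NS} gives
\[
\p_zQ=\int\Big(\eta'\,\widetilde{v^z}+\eta\,\Delta\widetilde{v^z}-\eta\dv\widetilde{v^z\bv}\Big)dt\in\mathcal S_0' .
\]
Since $\bar Q=0$, it follows that $Q\in\mathcal S_0'$. Moreover $\Delta Q=\Delta\int\eta P\,dt$, so $Q=\int\eta P\,dt$. As $\eta$ is arbitrary, $\tilde p_1=P$.
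\end{proof}

\section{Energy Estimates}

We prove Theorems \ref{main}(ii) and \ref{nosym} together. Theorem \ref{main}(i) follows from (ii) with $\omega_0=0$, since sublinear growth forces $\omega=0$.

By scaling we may take $Z_0=2\pi$. Since $\dv\bar\bv=0$, we have $\overline{v^r}=0$ in both theorems. Furthermore $\bar\bv\in\mathcal X_2$ in Theorem \ref{main}, and $\bar\bv\in\mathcal X_1$ in Theorem \ref{nosym}. In the first case take $\Lambda=\frac32$, and in the second take $\Lambda\in(\alpha,1)$ and $\omega_0=0$. Fix $m$ by Lemma \ref{gap}. Below, $C_m$ denotes constants depending only on $m$.

We may assume that
\[
|\bv-\omega_0Jx|\le C_0+\eps d,
\]
where $\eps>0$ is as small as we wish in terms of $m$. In Theorem \ref{main} the number $m$ is absolute, and this requirement determines $\eps_0$. In Theorem \ref{nosym} it is achieved by enlarging $C_0$.

Let $T\ge4$ be large, depending on $m,\eps,C_0,\omega_0$, and define
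\[
\tau=T-t,\qquad\lambda=(4m\tau+r^2)^{1/2},\qquad\phi(t,x)=\frac1\tau w_m\Big(\frac{x_h}{\sqrt\tau}\Big).
\]
At each time $\phi$ is a multiple of $\lambda^{-2m}$. Writing $\mu=\mu_m(x_h/\sqrt\tau)$ and using \eqref{mu}, we have
\begin{equation}\label{phi}
(\p_t+\Delta)\phi=\frac\mu\tau\phi,\qquad|\nabla\phi|\le\frac{2m}\lambda\phi,\qquad|\bv-\omega_0Jx|\le3\eps\lambda .
\end{equation}

Let $\omega(t)Jx+c(t)\e_z$ be the orthogonal projection of $\bv(t)$ onto the span of $Jx$ and $\e_z$ in $L^2(\phi\,dx)$. Put
\[
\bu=\bv-\omega(t)Jx-c(t)\e_z,\qquad E(t)=\int|\bu|^2\phi\,dx .
\]
The integrals of $\phi$, $r^2\phi/\tau$ and $\lambda^2\phi/\tau$ are positive constants depending only on $m$. Thus \eqref{phi} gives $|\omega-\omega_0|\le C_m\eps$ and $|c|\le C_m\eps\sqrt\tau$, whence
\begin{equation}\label{ubound}
|\bu|\le C_m\eps\lambda .
\end{equation}

Let $\chi_R=\chi(r/R)$ be a standard cut-off function. Test \eqref{NS} with the divergence-free fields $\phi\chi_RJx$ and $\phi\chi_R\e_z$, move all spatial derivatives onto these fields, and let $R\to\infty$. The periodic pressure $p_1$ drops out, and we find that $\omega$ and $c$ are $C^1$. With $q=p_1-\omega^2r^2/2$, we then have $\dv\bu=0$ and
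\begin{equation}\label{ueq}
\p_t\bu+(\bv\cdot\nabla)\bu+\omega J\bu+\nabla q-\Delta\bu=-\omega'Jx-(c'+\beta)\e_z .
\end{equation}

We first bound $\tilde q=\tilde p_1$. The divergence of \eqref{ueq} gives
\[
-\Delta\tilde q=\p_i\p_j\widetilde{u_iu_j}+2\omega\dv(J\tilde\bu).
\]
For large $T$, the weight $\sigma=\sqrt\phi/\lambda$ satisfies the assumptions of Lemma \ref{press}, and $|\omega|/\lambda\le\eps$. Subtracting the average minimizes the $L^2$ norm in $z$, so \eqref{ubound} yields
\[
\|\sigma\,\widetilde{\bu\otimes\bu}\|\le\|\sigma(\bu\otimes\bu-\bar\bu\otimes\bar\bu)\|\le C_m\eps\|\sqrt\phi\,\tilde\bu\| .
\]
By Lemmas \ref{press} and \ref{temp}, the function $\Pi=\widetilde{|\bu|^2}+2\tilde q$ satisfies
\begin{equation}\label{Pi}
\|\sigma\Pi\|\le C_m\eps\|\sqrt\phi\,\tilde\bu\| .
\end{equation}

Now multiply \eqref{ueq} by $2\bu\phi\chi_R$ and integrate. The term $\omega J\bu$ does not contribute. Since $u^r=v^r$ and $\overline{v^r}=0$, the convection and pressure terms produce the flux
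\[
\int(|\bu|^2+2q)\,v^r\p_r(\phi\chi_R)=\int\Pi\,v^r\p_r(\phi\chi_R).
\]
Integrate over a bounded time interval and let $R\to\infty$. This is justified by \eqref{ubound} and \eqref{Pi}, and by monotone convergence for the dissipation. The contribution of the right side of \eqref{ueq} tends to zero, because $\bu$ is orthogonal to $Jx$ and $\e_z$. Hence $E$ is locally absolutely continuous, and for almost every $t$
\begin{equation}\label{energy}
E'+2\int|\nabla\bu|^2\phi=\frac1\tau\int\mu|\bu|^2\phi+\int\Pi\,v^r\p_r\phi .
\end{equation}
As $|v^r|\le|\tilde\bu|$, \eqref{phi} and \eqref{Pi} show that
\[
\Big|\int\Pi\,v^r\p_r\phi\Big|\le2m\|\sigma\Pi\|\,\|\sqrt\phi\,\tilde\bu\|\le C_m\eps\int|\tilde\bu|^2\phi .
\]

The quadratic terms in \eqref{energy} split into the contributions of $\bar\bu$ and $\tilde\bu$. To $\bar\bu$ we apply Lemma \ref{gap} in the variable $y=x_h/\sqrt\tau$. To $\tilde\bu$ we apply the Poincar\'e inequality in $z$ and the bound $\mu\le1$. Choosing $\eps$ with $C_m\eps\le\frac12$, we obtain
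\[
E'\le-\frac\Lambda\tau\int|\bar\bu|^2\phi-\Big(2-\frac1\tau-C_m\eps\Big)\int|\tilde\bu|^2\phi\le-\frac\Lambda\tau E .
\]
Thus $\tau^{-\Lambda}E$ is nonincreasing in $t$.

On the other hand, $E\le\int|\bv-\omega_0Jx|^2\phi$. This is $O(\tau)$ in Theorem \ref{main} and $O(\tau^\alpha)$ in Theorem \ref{nosym}. In both cases $\tau^{-\Lambda}E\to0$ as $t\to-\infty$. Hence $E\equiv0$, that is, $\bv=\omega(t)Jx+c(t)\e_z$. The curl of \eqref{ueq} gives $\omega'=0$, and in Theorem \ref{nosym} the growth bound gives $\omega=0$. This proves Theorems \ref{main} and \ref{nosym}.\qed

\section{Estimates for $\Gamma$}

From now on $\bv$ is as in Theorem \ref{flux}, with $|\bv|\le M$ and $M\ge1$. By (K3) and mildness, it suffices to show that $\Gamma\equiv0$. The angular stream function
\[
L(t,r,z)=\frac1r\int_0^rv^z(t,s,z)\,s\,ds
\]
satisfies
\begin{equation}\label{L}
\bb=\nabla\times(L\e_\theta),\quad v^r=-\p_zL,\quad v^z=\p_rL+\frac Lr,\quad|L|\le\frac{Mr}2 .
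\end{equation}
Radially weighted energy estimates for $\Gamma$ were used in \cite{LRZ0}. We estimate a high power of $\Gamma$, with a weight whose rate of decay increases slowly with $r$.

\begin{proof}[Proof of Theorem \ref{flux}(a)]
Let $\gamma=1-\kappa$ and assume $R_0\ge1$. Put $\eps(r)=\gamma/2$ for $r\ge R_0$ and $\eps(r)=Mr$ for $r<R_0$. By \eqref{L}, inequality \eqref{onesided} holds for all $r>0$ with $\eps(r)$ in place of $\gamma/2$.

Let $g\ge0$ be a $C^1$ function of $z$ with $g,g'\in L^1(\R)$. For almost every $s>0$, the set $\{g>s\}$ is a union of finitely many, say $N(s)$, bounded intervals, and $2\int N(s)\,ds=\int|g'|$. Applying \eqref{onesided} on each interval and integrating in $s$ gives
\begin{equation}\label{cake}
-\int v^rg\,dz\le\frac\kappa r\int g\,dz+\frac{\eps(r)}2\int|g'|\,dz .
\end{equation}

Choose an even integer $n$ with $10/\gamma\le n<10/\gamma+2$. Set $f=\Gamma^{n/2}$ and $a=4(n-1)/n\in[3.6,4)$. By \eqref{Gamma},
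\begin{equation}\label{f}
\Big(\p_t+\bb\cdot\nabla+\frac2r\p_r-\Delta\Big)f^2=-a|\nabla f|^2 .
\end{equation}
Take a smooth nondecreasing function $k(r)$ with
\[
k=(MR_0)^{-2}\ \text{ on }[0,R_0],\qquad k=n+5\ \text{ for large }r,\qquad rk'\le\frac\gamma{10}k .
\]
For $0<\delta\le1$, define
\[
\rho(r)=\exp\Big(-\int_1^r\frac{k(s)}s\,ds\Big),\qquad\eta(z)=\frac1{\cosh\delta z},\qquad I(t)=\int_{\R^3}f^2\rho\eta\,dx .
\]
We have $f^2\le(Mr)^n$, $|\nabla\Gamma|\le C(1+r)$, and $\rho=Cr^{-n-5}$ for large $r$. Hence $I\le C/\delta$, and the integrations by parts below produce no boundary terms. Testing \eqref{f} with $\rho\eta$ gives
\begin{equation}\label{I}
\begin{split}
I'={}&-a\int|\nabla f|^2\rho\eta+\int\frac{k^2-2k-rk'}{r^2}f^2\rho\eta\\
&-\int\frac kr\,v^rf^2\rho\eta+\int f^2\rho\,(\eta''+v^z\eta').
\end{split}
\end{equation}
Expanding $\int(\p_rf-\frac k{2r}f)^2\rho\eta\ge0$ yields the Hardy inequality
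\[
\int(\p_rf)^2\rho\eta\ge\int\Big(\frac{k^2}4-\frac{rk'}2\Big)\frac{f^2}{r^2}\rho\eta .
\]
By \eqref{cake} with $g=f^2\eta$, Young's inequality and $\eps(r)\le Mr$,
\[
-\int\frac kr\,v^rf^2\rho\eta\le a\int(\p_zf)^2\rho\eta+\int\Big(\kappa k+\frac{k^2\eps^2}{4a}\Big)\frac{f^2}{r^2}\rho\eta+C\delta I .
\]
The last term of \eqref{I} is at most $C\delta I$. Since $1-\frac a4=\frac1n$ and $\frac a2-1\le1$, we arrive at
\[
I'\le-\int kB\,\frac{f^2}{r^2}\rho\eta+C_1\delta I,\qquad B=1+\gamma-\frac kn-\frac{k\eps^2}{4a}-\frac{rk'}k .
\]
For $r<R_0$ we have $B\ge1-\frac1{10}-\frac1{14}$. For $r\ge R_0$, using $k\le n+5\le17/\gamma$, we have
\[
B\ge\gamma\Big(\frac12-\frac{17}{57.6}-\frac1{10}\Big)\ge\frac\gamma{10}.
\]
Thus $kB\ge c_1>0$ everywhere, with $c_1$ and $C_1$ independent of $\delta$.

For large $R$, the region $r>R$ contributes at most $C\delta^{-1}R^{-3}$ to $I$. Therefore
\[
I'\le-c_1R^{-2}\big(I-C\delta^{-1}R^{-3}\big)+C_1\delta I .
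\]
The choice $\delta=c_1/(2C_1R^2)$ gives $I'\le-\frac{c_1}{2R^2}(I-C/R)$. As $I$ is bounded on $(-\infty,0]$, this forces $I\le C/R$. Letting $R\to\infty$, Fatou's lemma gives $\Gamma\equiv0$.
\end{proof}

The following consequence involves no smallness. It covers periodic solutions, and also those with $v^r=\sum_ja_j(t,r)e^{i\nu_jz}$ for arbitrary real frequencies $\nu_j\ne0$, provided $\sum_j|a_j|\nu_j^{-2}$ is bounded.

\begin{corollary}\label{cor}
A bounded mild ancient axi-symmetric solution is constant if $v^r=\p_z^2K$ for some bounded function $K(t,r,z)$.
\end{corollary}

\begin{proof}
Translate $(v^r,v^z)$ in the variables $(t,r,z)$ along any sequence of points with $r\to\infty$. By (K1), a subsequence converges locally smoothly. The limit is a bounded ancient solution on $\R^2$, because all the extra terms in cylindrical coordinates carry a factor $1/r$. By (K2), $\p_zv^r\to0$ as $r\to\infty$, uniformly in $t$ and $z$. The Landau-Kolmogorov inequality gives
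\[
\|\p_zK\|_{L^\infty_z}\le C\|K\|_{L^\infty_z}^{2/3}\|\p_zv^r\|_{L^\infty_z}^{1/3}\to0 .
\]
So \eqref{onesided} holds for large $r$ with $\kappa=0$.
\end{proof}

\section{Estimates for the Stream Function}

We now prove Theorem \ref{flux}(b). After enlarging $M$, the assumptions say that $|\Gamma|\le M$ and that the oscillation of $L$ in $z$ is at most $M$. This is the property of periodic solutions exploited in \cite{LRZ}. It leaves the vertical average of $L$ uncontrolled. We shall show that this average is bounded up to a Galilean transformation. Constants $C$ in this section depend only on $M$.

Fix a free ultrafilter on $\mathbb N$, and let $\langle f\rangle(t,r)$ be the limit of $\frac1{2n}\int_{-n}^nf\,dz$ along it. We apply this mean to functions whose derivatives of every order are bounded, uniformly in $z$ and locally uniformly in $(t,r)$. By the Arzel\`a-Ascoli theorem, the averages converge locally smoothly. Hence $\langle\cdot\rangle$ is positive, commutes with $\p_t$ and $\p_r$, and satisfies $\langle\p_zf\rangle=0$. Put
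\[
\ell=\langle L\rangle,\qquad\tilde L=L-\ell,\qquad S=\langle v^rv^z\rangle=-\langle\p_z\tilde L\,\p_r\tilde L\rangle ,
\]
so that $|\tilde L|\le M$.

Since $p(t)\in BMO$ and $\nabla p$ is bounded, $p$ grows at most logarithmically. Thus $\langle\p_zp\rangle=0$. Average the equation for $v^z$ and integrate it against $r\,dr$ from the axis. This gives
\begin{equation}\label{ell}
\mathcal H\ell=-S,\qquad\mathcal H=\p_t-\p_r^2-\frac1r\p_r+\frac1{r^2}.
\end{equation}
Equivalently, the smooth field $\ell\e_\theta$ solves the heat equation on $\R^2$ with source $-S\e_\theta$. Define
\[
A(R)=\sup_{t_0\le0}\ \inf_{c\in\R}\ \sup\big\{|\ell-cr|:\ t_0-R^2\le t\le t_0,\ 0\le r\le R\big\}.
\]
This function is nondecreasing, and $A(R)\le MR$. Write $K_R(t_0)=(t_0-R^2,t_0)\times(R/2,2R)$. The key point is that $S$ is sublinear in $A$.

\begin{lemma}\label{stress}
For all $R>0$ and $t_0\le0$,
\[
\Big(R\iint_{K_R(t_0)}S^2\,dr\,dt\Big)^{1/2}\le C\big(1+A(4R)\big)^{2/3}.
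\]
\end{lemma}

\begin{proof}
The constants below involve only the bounds on $\Gamma$ and $\tilde L$, which are scale invariant. So we may take $R=1$. Let $N=1+A(4)$ and $K'=(t_0-2,t_0)\times(\frac14,4)$. Choose $c$ with $|\ell-cr|\le N$ on $K'$, and put $\Psi=L-cr$. Let $0\le\chi(t,r)\le1$ be a smooth cut-off function, equal to $1$ on $K_1(t_0)$ and vanishing near the parabolic boundary of $K'$. With $D=(\p_r,\p_z)$, set
\[
\|f\|^2=\iint_{K'}\langle|f|^2\rangle\,r\,dr\,dt,\qquad X_j=\|\chi^jD^j\Psi\|,\qquad\tilde X_j=\|\chi^jD^j\tilde L\| .
\]
All these quantities are finite, $X_0\le CN$ and $\tilde X_0\le C$. Integration by parts gives $X_j^2\le CX_{j-1}(X_j+X_{j+1})$ for $j=1,2$. Consequently
\begin{equation}\label{interp}
X_1+X_2\le C\big(X_0+X_0^{1/3}X_3^{2/3}\big),
\end{equation}
and the same holds for the $\tilde X_j$.

The function $\Omega=(\p_zv^r-\p_rv^z)/r$ satisfies
\begin{gather}
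-r\Omega=\Big(\p_r^2+\p_z^2+\frac1r\p_r-\frac1{r^2}\Big)\Psi,\label{ellip}\\
\p_t\Omega+\bb\cdot\nabla\Omega=\Big(\Delta+\frac2r\p_r\Big)\Omega+\frac{\p_z\Gamma^2}{r^4}.\label{Omega}
\end{gather}
Multiply \eqref{Omega} by $\Omega\chi^6$, take the mean, and integrate over $K'$ against $r\,dr\,dt$. Since $\chi$ is independent of $z$, the drift produces only the term
\[
\tfrac12\langle v^r\Omega^2\rangle\,\p_r\chi^6=\langle\tilde L\,\Omega\,\p_z\Omega\rangle\,\p_r\chi^6 .
\]
The source produces $-r^{-4}\langle\Gamma^2\p_z\Omega\rangle\chi^6$. Young's inequality and \eqref{ellip} give
\[
\|\chi^3D\Omega\|\le C\big(1+\|\chi^2\Omega\|\big)\le C(1+X_0+X_1+X_2).
\]
Two integrations by parts show that
\[
X_3\le C\big(\|\chi^3(\p_r^2+\p_z^2)D\Psi\|+X_2\big).
\]
Hence, by \eqref{ellip} again, $X_3\le C(1+X_0+X_1+X_2)$. Together with \eqref{interp}, this yields $X_3\le CN$.

Now $D^3\tilde L=D^3\Psi-\langle D^3\Psi\rangle$, so $\tilde X_3\le X_3$. Applying \eqref{interp} to $\tilde L$ gives $\tilde X_1+\tilde X_2\le CN^{2/3}$. Finally, let $Y=\|\chi^2|D\tilde L|^2\|$. Integrating one factor $D\tilde L$ by parts and using $|\tilde L|\le M$, we get $Y^2\le CY(\tilde X_1+\tilde X_2)$. Since $S^2\le\langle|D\tilde L|^4\rangle$, the lemma follows.
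\end{proof}

\begin{lemma}\label{Abound}
The function $A$ is bounded.
\end{lemma}

\begin{proof}
We use a Campanato-type iteration. Fix $R>0$ and $t_0\le0$, and put $B=(1+A(8R))^{2/3}$. Let $F=-S$ for $r<R$, $t>t_0-R^2$, and $F=0$ elsewhere. Let $\ell_2\e_\theta$ be the Duhamel integral of the bounded field $F\e_\theta$ on $\R^2$. Then $\mathcal H\ell_2=F$, and $\mathcal M=\sup_{t\le t_0,\,r>0}|\ell_2|$ is finite.

We claim that $\mathcal M\le CB$. Take any $\rho>0$ and $t_1\le t_0$. By Lemma \ref{stress},
\[
\rho\iint_{K_\rho(t_1)}F^2\,dr\,dt\le CB^2 ,
\]
since $F$ vanishes on $K_\rho(t_1)$ when $\rho\ge2R$. On $K_\rho(t_1)$ write $\ell_2=h_1+h_2$, where $\mathcal Hh_1=F$ with zero data on the parabolic boundary. After rescaling to $\rho=1$, this is a regular parabolic problem in one space dimension. Testing with $\p_th_1$ bounds $h_1$ in $L^\infty_tH^1_r$, and so $|h_1|\le CB$.

Next, $|h_2|\le\mathcal Mh$, where $\mathcal Hh=0$ and $h=1$ on the parabolic boundary. Since $\mathcal H1>0$, the strong maximum principle gives $h(t_1,\rho)=\nu<1$. By scaling, $\nu$ is an absolute constant. Thus $|\ell_2(t_1,\rho)|\le CB+\nu\mathcal M$. Taking the supremum proves the claim.

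Let $\ell_1=\ell-\ell_2$. The field $\ell_1\e_\theta$ is caloric for $r<R$, $t_0-R^2<t\le t_0$. On this cylinder it lies within $A(R)+CB$ of some multiple of $Jx$. It is odd in $x_h$, and its linear part at $(t_0,0)$ is a multiple of $Jx$. By interior estimates and Taylor's formula, for $0<\delta\le\frac12$ there is $c$ such that
\[
|\ell_1-cr|\le C\delta^3\big(A(R)+B\big)\quad\text{for }r\le\delta R,\ \ t_0-\delta^2R^2\le t\le t_0 .
\]
Taking the supremum over $t_0$ gives
\[
A(\delta R)\le C_2\delta^3A(R)+C\big(1+A(8R)\big)^{2/3}.
\]
Fix $\delta$ with $C_2\delta^3\le\delta/32$. By Young's inequality, $A(\delta R)\le\frac\delta{16}A(8R)+C$. With $b=8/\delta$, this says that $A(R)\le\frac1{2b}A(bR)+C$ for all $R$. After $i$ iterations,
\[
A(R)\le(2b)^{-i}Mb^iR+2C .
\]
Letting $i\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flux}(b)]
By Lemma \ref{Abound}, for each $R\ge1$ there is $c_R$ with $|\ell-c_Rr|\le C$ on $[-R^2,0]\times[0,R]$. The $c_R$ are bounded, by \eqref{L}. If $c$ is a limit point as $R\to\infty$, then $|L-cr|\le C$ everywhere. Replace $\bv$ by the solution $\bv(t,x+2ct\e_z)-2c\e_z$. Its radial-axial part is the curl of a bounded vector field, and its $\Gamma$ is a translate of the original one.

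We now apply \cite[Theorem 1.1]{LZ}. It states that, for a locally bounded axi-symmetric solution with $\bb=\nabla\times\mathbf B$ and $\sup_t\|\mathbf B\|_{BMO}\le C_*$, there are $\alpha_*,C'>0$ depending only on $C_*$ such that
\[
|\Gamma(t,x)-\Gamma(0,0)|\le C'\Big(\frac{|x|+\sqrt{|t|}}R\Big)^{\alpha_*}\sup|\Gamma|
\]
whenever $|x|<R/2$ and $-R^2/4\le t\le0$. Letting $R\to\infty$ gives $\Gamma\equiv\Gamma(0,0)=0$. By (K3) and mildness, the original solution is a constant multiple of $\e_z$.
\end{proof}

\end{document}
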